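# Exact high-dimensional theory of diffusion and scalar waves in topologically disordered systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For hopping between randomly placed sites we obtain an effective-medium theory without adjustable parameters, and prove that its error is exponentially small in the dimension $d$. The estimate covers (i) the ac diffusivity, down to and including the dc limit, and (ii) the modulus and smoothed density of states of the equivalent scalar vibration problem. Neither weak disorder nor high density is assumed. The medium is described by a distribution of cavity resistances instead of a single self-energy. We show that the off-lattice coherent-potential approximation is not exact for this model as $d\to\infty$, whatever fixed value is given to its threshold parameter. For independent bond energies, the exact result lies strictly between two versions of that approximation.

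## I. Introduction

Köhler, Ruocco and Schirmacher (KRS) [1] formulated a coherent-potential approximation (CPA) for diffusion and waves that needs no underlying lattice. It contains an adjustable percolation threshold and a wavenumber cutoff, and a saddle-point argument suggested that it becomes exact as $d\to\infty$. Other approaches to random sites include two-site theories [2,3], their extension by closed loops [4], and expansions and resummations for Euclidean random matrices [5–7]. To our knowledge, none has a proven error bound at strong disorder.

Cavity equations on trees are old [8,9] and have been applied to Euclidean random matrices as an approximation [10]. The speed of a walk on a random tree was expressed through branch conductances in Refs. [11,12]. It is also known that continuum percolation approaches a branching process in high dimensions [13,14]. Diffusivity exponents of high-dimensional lattice percolation are studied in Ref. [15].

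These results do not determine the dc diffusivity of a spatial network. At any finite $d$, a walker eventually feels the loops of the network, so the limits of zero frequency and large $d$ need not commute. Here we prove that they do, with an error beyond all orders in $1/d$. The main step is a construction of divergence-free currents whose cost is controlled uniformly in $d$.

Sections II A–C contain the model, the theorem and its proof. Sections II D–F compare the result with the CPA and apply it.

## II. Diffusion and scalar vibrations on random sites

### A. Model

The sites form a Poisson process in $\mathbb R^d$, and the occupation probabilities obey

$$\dot p_x=-\sum_{y\ne x}W_{xy}(p_x-p_y)\equiv-(Lp)_x .\tag{1}$$

With a second time derivative, Eq. (1) describes unit masses joined by scalar springs.

We choose the length unit so that a unit ball contains one site on average. A ball of radius $r$ then contains $u=r^d$ sites on average, and $\int dy$ denotes volume in these units.

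The symmetric rate $W_{xy}$ depends on $r=|x-y|$. It may also depend on site energies $\epsilon_x,\epsilon_y$ and a barrier $E_{xy}$, drawn independently for each site and pair. We assume that, for constants $A\ge2$ and $\kappa>1$ independent of $d$,

$$A^{-1}e^{-Ad\,(r^2-1)_+}\le W\le\begin{cases}\min(A^d,\,Au^{-A}),&u\le1,\\ Au^{-\kappa},&u>1.\end{cases}\tag{2}$$

This includes tunnelling rates $W=e^{\kappa d(1-r)-\beta E}$ with bounded activation energies, and Gaussian rates $W=e^{\kappa d(1-r^2)/2}$. In this scaling a few nearest sites carry the transport, so the disorder stays strong as $d$ grows.

Let $X_t$ be the displacement of a walker started from a site at the origin. Let $\tau$ be an independent exponential time with mean $1/s$. The diffusivity $D(s)$ and the local Green's function $G(s)$ are given by

$$m(s)\equiv 2dD(s)=s\langle|X_\tau|^2\rangle,\qquad sG(s)=\Pr(X_\tau=0).\tag{3}$$

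Brackets denote the average over all randomness, and $\|f\|_p=\langle|f|^p\rangle^{1/p}$. Values at $s=0$ are limits. The letters $C,c$ denote positive constants that depend only on $A$ and $\kappa$.

### B. The cavity theory

Let $u_1<u_2<\dots$ be Poisson points of unit density on $(0,\infty)$. Let $W_j$ be the rate from a site to a neighbour at distance $u_j^{1/d}$. The cavity resistance $R$ solves the equation in distribution

$$\frac1R=s+\sum_j\frac1{W_j^{-1}+R_j},\tag{4}$$

where the $R_j$ are independent copies of $R$. If site energies are present, each resistance is drawn from the law belonging to the energy of its own site. Define

$$m_{\rm cav}(s)=\int_0^\infty du\,\Big\langle\frac{r^2}{W^{-1}+R+R'}\Big\rangle,\qquad G_{\rm cav}(s)=\langle R\rangle .\tag{5}$$

Here $R$ and $R'$ belong to the two ends of a bond of length $r=u^{1/d}$, and are independent given the energies.

**Theorem 1.** *Assume (2), and let $d$ exceed a constant depending on $A,\kappa$. Equation (4) has a unique finite solution for every $s\ge0$, and*

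$$|m(s)-m_{\rm cav}(s)|\le C(1+s)e^{-cd},\qquad |sG(s)-sG_{\rm cav}(s)|\le Ce^{-cd}.\tag{6}$$

*For complex $s$ with $|\arg s|\le\pi-\gamma$, the analytic continuations obey the same bounds with $C/\gamma^2$, $c\gamma$ and $1+|s|$ in place of $C$, $c$ and $1+s$.*

Equation (9) below implies $m_{\rm cav}(0)\ge c$. The *relative* error of the dc diffusivity is therefore exponentially small too.

### C. Derivation

#### 1. Preliminaries

We compare the spatial network with a tree. In the tree, each vertex has children at Poisson volumes $u_j$, in independent isotropic directions. Energies are drawn as before, and only parent and child are connected. For both networks we allow a density $\lambda\in[\frac12,1]$ in place of 1.

Two standard identities apply to both networks:

- The Mecke formula turns the average of a sum over Poisson points into an integral with a point added [16].
- The mass-transport principle states that $\langle\sum_yF(0,y)\rangle=\langle\sum_yF(y,0)\rangle$ when $F$ does not depend on the choice of origin [16,17].

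The rates are symmetric and their sum has finite mean. Hence the walk does not explode, and the environment seen by the walker is stationary and reversible. With $b=\sum_yW_{0y}\,y$, the usual representation [18,19] is

$$\begin{aligned}m(s)&=\Big\langle\sum_yW_{0y}|y|^2\Big\rangle-2\langle b\cdot(s+L)^{-1}b\rangle\\&=\min_f\Big\langle\sum_yW_{0y}|y+f(y)-f(0)|^2+2s|f(0)|^2\Big\rangle .\end{aligned}\tag{7}$$

The minimum is over stationary square-integrable vector fields. The minimizer $\chi=(s+L)^{-1}b$ is the mean of $X_\tau$ in the given environment. By the spectral theorem, $m(s)$ and $sG(s)$ are each a nonnegative constant plus a positive mixture of functions $s/(s+x)$ with $x>0$. In particular, both increase with $s$.

Call a bond *strong* if $u<\frac12$. The cluster $\mathcal C(x)$ of sites joined to $x$ by strong bonds is dominated by a Poisson branching process of mean $\frac12$. All moments of its size are thus bounded uniformly in $d$.

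Let $N$ be the number of sites visited before $\tau$. Using only the upper bound in (2), we show in the Appendix that

$$\|X_\tau\|_4+\|N\|_4\le C(1+1/s).\tag{8}$$

With monotonicity in $s$, this gives $m(s)\le C(1+s)$.

#### 2. Solution on the tree

Tie each vertex to ground by a conductance $s$, and ground infinity as well. The resistance $R$ from the root to ground satisfies (4), with points of density $\lambda$. It is the increasing limit of the iteration started from $R=0$. For $s>0$ it is the Green's function at the root. We have

$$\langle R\rangle\le C,\qquad\langle1/R\rangle\le C(1+s).\tag{9}$$

For the first bound, split a unit current equally between the two nearest children at every vertex. By (2), $1/W\le Ae^{4A\sqrt u}$ for $d\ge4$, so generation $n$ dissipates at most $C2^{-n}$ on average. For the second bound, short-circuit $\mathcal C(0)$ and ground all other vertices.

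The walk on the tree is independent of the bond directions. So $\langle|X_\tau|^2\rangle$ is the mean sum of $r^2$ along the tree path from the root to the walker.

Cut a bond $(v,v')$, and let $\mathcal G,\mathcal G'$ be the Green's functions of the two halves. The rank-one formula gives the full Green's function between $x$ and $y$ on opposite sides as

$$\frac{\mathcal G(x,v)\,\mathcal G'(v',y)}{W^{-1}+R+R'}.$$

Now $s\sum_x\mathcal G(x,v)=1$, and likewise for $\mathcal G'$. Moving the origin to $v$ by mass transport shows that the tree value of $m$ is $\lambda$ times the integral in (5), with $R$ taken at density $\lambda$. We call it $m^\lambda_{\rm cav}$.

Next let $c_j=(W_j^{-1}+R_j)^{-1}$, and let $R^{(j)}$ be the root resistance without branch $j$. Equation (4) gives $1-sR=\sum_jc_j/(c_j+1/R^{(j)})$. Apply the Mecke formula and symmetrize over the two ends of the bond. With $T=R+R'$, this yields the sum rule

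$$\lambda\int du\,\Big\langle\frac{WT}{1+WT}\Big\rangle=2\big(1-s\langle R\rangle\big).\tag{10}$$

A similar symmetrization appears in Ref. [12].

Every finite solution of (4) obeys (10) and stochastically dominates the iterated solution. The left side of (10) increases strictly with $T$, while the right side does not increase with $R$. The solution is therefore unique.

**Lemma 1.** *For $s\ge0$, $0\le\delta\le\frac12$ and $s+\delta\le1$,*

$$0\le m_{\rm cav}(s)-m_{\rm cav}^{1-\delta}(0)\le C(s+\delta)^{1/(A+1)} .$$

*Proof.* Delete each child with probability $\delta$ and set $s=0$. This raises $T$ to some $T'\ge T$, which gives the left inequality. Put $\lambda=1-\delta$ and

$$\Delta=\frac1{1+WT}-\frac1{1+WT'}\ge0 .$$

By (9) and (10), $\int du\langle\Delta\rangle=2/\lambda-2+2s\langle R\rangle\le C(s+\delta)$. Also,

$$m_{\rm cav}(s)-\lambda^{-1}m^\lambda_{\rm cav}(0)=\int du\,\langle r^2W\Delta\rangle .$$

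Fix $u_0\le1$. For $u\ge u_0$ use $r^2W\le Au_0^{-A}$, and for $u<u_0$ use $r^2W\Delta\le1/R$. The integral is at most $Cu_0^{-A}(s+\delta)+Cu_0$. Take $u_0=(s+\delta)^{1/(A+1)}$. Removing the factor $\lambda^{-1}$ costs at most $C\delta$. ∎

#### 3. Nonzero frequency

**Lemma 2.** *Put $c_1=\min(1,\kappa-1)/250$. Consider the spatial network of density $\lambda$, either with all bonds or with only those of length $r\le2$. For $s>0$,*

$$|m-m_{\rm cav}^\lambda|\le Cs(1+1/s)^{5/2}e^{-c_1d/2},\qquad s|G-G^\lambda_{\rm cav}|\le C(1+1/s)e^{-c_1d}.$$

*Proof.* Let $\ell=e^{1/250}$ and $M=\ell^d$. By stationarity, either walk crosses a bond longer than $\ell$ before $\tau$ with probability at most $CM^{1-\kappa}/s$. We may therefore discard such bonds when coupling the walks.

On the first visit to a site, reveal its neighbours within distance $\ell$. In space, the part of this ball not yet explored contains fresh Poisson points. The spatial exploration can thus copy the tree exploration until a *collision* occurs. A collision means that a visited vertex lies within distance $\ell$ of a revealed vertex at tree distance two or more.

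Each first visit on the tree reveals a fresh sample of children. So a bond with $u<1/M$ is revealed with probability at most $\langle N\rangle/M$. More than $M^2$ vertices are revealed with probability at most $(1+M\langle N\rangle)/M^2$. Exclude these two events and condition on everything except the directions.

The separation of a pair that could collide has the form $v+r_1n_1+r_2n_2$. Here $r_1,r_2\in[1/\ell,\ell]$, and the isotropic unit vectors $n_1,n_2$ are independent of each other and of $v$. By the law of cosines:

- $|v+r_1n_1|<\frac12$ requires the component of $n_1$ along $-v$ to exceed $\frac15$.
- If $|v'|\ge\frac12$, then $|v'+r_2n_2|\le\ell$ requires the component of $n_2$ along $-v'$ to exceed $\frac15$.

The spherical-cap bound $\Pr(n^1\ge t)\le e^{-dt^2/2}$ gives each event probability at most $e^{-d/50}$. Summing over at most $M^4$ pairs gives $2M^4e^{-d/50}=2/M$.

By (8), the coupling fails with probability at most $C(1+1/s)e^{-c_1d}$. This proves the bound on $G$. Cauchy–Schwarz and (8) give the bound on $m$. ∎

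#### 4. The dc limit

Lemma 2 is useless as $s\to0$. To go further we set aside a small fraction $\delta$ of the sites, and let them take over the role of the ground.

**Lemma 3.** *Let $e^{-d}\le s\le1$ and $0<\delta\le\frac12$, with $u_*\equiv400e^{8\pi}\delta^{-2}\le2^d$. Let $m^\circ$ belong to the spatial network of density $\lambda=1-\delta$ with only bonds of length $r\le2$. Then the full network satisfies*

$$m(0)\ge\lambda\,m^\circ(s)-C\delta^{-16A-1}\sqrt s .$$

*Proof.* Let $J_{xy}=-J_{yx}$ be a stationary vector-valued current, with ${\rm div}J(x)=\sum_yJ_{xy}$. Insert $W|v|^2\ge2J\cdot v-|J|^2/W$ into (7), sum by parts, and minimize over $f$. For every $s'>0$,

$$m(s')\ge\Big\langle\sum_y\Big(2J_{0y}\cdot y-\frac{|J_{0y}|^2}{W_{0y}}\Big)\Big\rangle-\frac2{s'}\|{\rm div}J\|_2^2 .\tag{11}$$

*(a) The main current.* Split the sites at random into independent Poisson processes $\eta_0,\eta_1,\eta_2,\dots$. Give $\eta_0$ the density $\lambda$, and give $\eta_i$ the density $\delta_i=\delta/[i(i+1)]$ for $i\ge1$.

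On the bonds of $\eta_0$ with $r\le2$, set

$$j_{xy}=W_{xy}\,[\,y-x+\chi(y)-\chi(x)\,],$$

where $\chi$ is the minimizer for $m^\circ(s)$. The divergence of $j$ is the "charge" $\rho=s\chi$. Summation by parts shows that $j$ contributes

$$\lambda\,[\,m^\circ(s)+2s\|\chi\|_2^2\,]\ge\lambda m^\circ(s)$$

to the first term of (11). Averages involving $\rho$ or $\chi$ refer to the network $\eta_0$.

Inversion symmetry gives $\langle\rho\rangle=0$. Equations (7) and (8) give $\|\rho\|_2\le C\sqrt s$ and $\|\rho\|_4\le C$. Let $\Phi(y)$ be the mean of $\rho(0)\cdot\rho(y)$, given sites of $\eta_0$ at $0$ and $y$. The Appendix shows that

$$\int dy\,|\Phi(y)|\le C^ds^{-2}.\tag{12}$$

*(b) Paths that remove the charges.* We use oriented paths and a second-moment calculation, a method familiar from Refs. [20,21].

Cut space into slabs normal to the first axis, with a uniformly random offset. Choose the thickness

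$$h=\int_{-1}^1(1-t^2)^{(d-1)/2}dt\le\sqrt{2\pi/(d-1)} .$$

A cylinder of radius $a$ spanning one slab then has volume $a^{d-1}$. We normalize transverse volume accordingly.

Fix $i\ge1$ and put $M_i=20/\delta_i$. Consider paths that start at a site $x\in\eta_0$ and then visit $n$ sites of $\eta_i$, advancing one slab at each step. The transverse length of a step is at most $M_i^{1/(d-1)}$. Each step has 20 choices on average, and each path is given weight $20^{-n}$.

Let $S^i_x$ be the total weight, so that $\langle S_x^i\rangle=1$. Let $\theta^i_x$ be the weighted sum of unit currents along the paths.

Every bond used has

$$u\le M_i^{d/(d-1)}(1+4h^2)^{d/2}\le u_*[i(i+1)]^2 .$$

For $u\ge1$, the quantity $d(u^{2/d}-1)$ decreases with $d$. Using $u_*^{2/d}\le4$, we find for these bonds and $d\ge16$ that $d(r^2-1)\le8\ln u_*+128\sqrt i$. By (2),

$$1/W\le C\delta^{-16A}e^{128A\sqrt i}.\tag{13}$$

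*(c) Pairs of paths.* Let $q$ be the uniform probability density on the transverse ball of volume $M_i$. The sharp Young inequality [22] implies that a probability density on $\mathbb R^{d-1}$ satisfies

$$\sup q^{*l}\le(e/l)^{(d-1)/2}\sup q .\tag{14}$$

Classify pairs of paths by the slabs in which they pass through the same site. By the Mecke formula, a stretch of $k$ steps from one such coincidence to the next contributes at most $g_k=\sup q^{*2k}/\delta_i$. The stretch after the last coincidence contributes 1. Since $g_1\le1/20$, Eq. (14) gives $g\equiv\sum_kg_k\le\frac15$ for $d\ge5$. Hence

$$\langle(S_x^i)^2\rangle\le(1-g)^{-1}\le\tfrac54,\qquad\langle(1-S_x^i)^2\rangle\le\tfrac14 .\tag{15}$$

Write $(\theta,\theta')$ for the sum over bonds of the product of two currents. A bond shared by two paths ends in a coincidence, and $\sum_ppg^p\le1$. Therefore

$$\langle(\theta_0^i,\theta_0^i)\rangle\le1,\qquad0\le\langle(\theta^i_0,\theta^i_y)\rangle\le\delta_i^{-1}\sum_{k,k'\ge1}\Gamma_{kk'}(y)\quad(y\ne0).\tag{16}$$

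The term $\Gamma_{kk'}$ accounts for a first coincidence after $k$ steps from $0$ and $k'$ steps from $y$. It equals $q^{*(k+k')}(y^\perp)$ times the probability, over the offset, that these steps end in the same slab. Thus $0\le\Gamma_{kk'}\le1$ and $\int dy\,\Gamma_{kk'}=1$. Both (15) and the corresponding unaveraged form of (16) hold for each fixed offset.

*(d) The correcting current.* The current $\theta_x^1$ removes only the fraction $S_x^1$ of a charge. We pass the remainder to $\eta_2$, and so on:

$$\Theta=\sum_{x\in\eta_0}\rho(x)\sum_{i=1}^I\Pi_x^i\,\theta_x^i,\qquad\Pi_x^i=\prod_{i'<i}(1-S_x^{i'}),\qquad J=j-\Theta .$$

The current $j$ and the terms of $\Theta$ with different $i$ occupy disjoint sets of bonds. For a fixed offset, $\rho$, $\Pi^i$ and $\theta^i$ are independent, and $|\langle\Pi^i_0\Pi^i_y\rangle|\le4^{1-i}$ by (15).

By mass transport, $\langle\sum_y\Theta_{0y}\cdot y\rangle$ is proportional to the mean product of a charge with the weighted displacement of its paths. It vanishes because $\langle\rho\rangle=0$.

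Mass transport also bounds the dissipation. Using (13) and (16),

$$\Big\langle\sum_y\frac{|\Theta_{0y}|^2}{W_{0y}}\Big\rangle\le C\sum_i\frac{e^{128A\sqrt i}}{4^i\,\delta^{16A}\delta_i}\Big[\|\rho\|_2^2+\sum_{k,k'}\int dy\,|\Phi|\,\Gamma_{kk'}\Big].\tag{17}$$

To estimate one integral, use $2|\rho(0)\cdot\rho(y)|\le|\rho(0)|^2+|\rho(y)|^2$. The Poisson sums $\sum_{y\ne0}\Gamma_{kk'}(\pm y)$ have fourth moments at most 15. The Mecke formula and Hölder's inequality then give

$$\int dy\,|\Phi|\,\Gamma_{kk'}\le C\|\rho\|_2\|\rho\|_4\le C\sqrt s .$$

We use this estimate for $k+k'\le k_0$.

For a given $y$ and offset, each value of $k+k'$ occurs at most once. By (12) and (14), the terms with $k+k'>k_0$ therefore sum to at most $C^ds^{-2}(e/k_0)^{(d-5)/2}$. Since $s\ge e^{-d}$, a sufficiently large *constant* $k_0$ makes this at most $C\sqrt s$.

The sum over $i$ in (17) converges. The dissipation is thus at most $C\delta^{-16A-1}\sqrt s$, uniformly in $n$ and $I$.

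*(e) The remaining divergence.* On $\eta_0$ we have ${\rm div}J=\rho\,\Pi^{I+1}$, whose mean square is at most $4^{-I}\|\rho\|_2^2$.

On $\eta_i$ the divergence sits at the ends of the paths. The same count of pairs bounds its mean square by $t_n(\|\rho\|_2^2+\int|\Phi|)$, where

$$t_n=\sum_p\ \sum_{k_1+\dots+k_p=n}g_{k_1}\cdots g_{k_p}.$$

Since $\sum_nt_n\le g/(1-g)$, we have $t_n\to0$. In (11), let $n\to\infty$, then $I\to\infty$, and finally $s'\to0$. ∎

#### 5. Proof of Theorem 1

Put $s_0=e^{-c_1d/6}$. For $s\ge s_0$, Eq. (6) follows from Lemma 2.

Choose $\delta=s_0^{1/(64A+4)}$, which is admissible for large $d$. The error in Lemma 3 at $s=s_0$ is then $Cs_0^{1/4}$. Applying Lemmas 3, 2 and 1 in turn gives

$$m(0)\ge\lambda\,m_{\rm cav}^\lambda(s_0)-Ce^{-cd}\ge m_{\rm cav}(s_0)-Ce^{-cd}.$$

For $s\le s_0$ we have $m(0)\le m(s)\le m(s_0)$, so $m(s)$ is within $Ce^{-cd}$ of $m_{\rm cav}(s_0)$. By Lemma 1, so is $m_{\rm cav}(s)$. In the same range, $sG$ and $sG_{\rm cav}$ are both at most $Cs_0+Ce^{-cd}$, by monotonicity, (9) and Lemma 2. This proves (6).

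For complex $s$, use $|s+x|\ge(|s|+x)\cos(\frac12\arg s)$ in the spectral representations. The analytic functions $(m-m_{\rm cav})/(1+s)$ and $s(G-G_{\rm cav})$ are then bounded by $C/\gamma^2$ for $|\arg s|\le\pi-\gamma/2$. On the positive axis they are bounded by $Ce^{-cd}$. Hadamard's three-lines theorem in the variable $\ln s$ gives the stated estimate. ∎

### D. Relation to earlier effective-medium theories

From now on the rates do not depend on site energies. Define

$$\mu(T)=\int du\,\Big\langle\frac W{1+WT}\Big\rangle_E,\qquad\varphi(T)=T\mu(T),\qquad\bar m(s)=\langle\mu(R+R')\rangle ,$$

where $\langle\cdot\rangle_E$ averages over the barrier. The quantity $\bar m$ is $m_{\rm cav}$ without the factor $r^2$. From $|r^2-1|\le(2/d)|\ln u|\max(1,r^2)$, (2) and (9), we get $|m_{\rm cav}-\bar m|\le C(1+s)/d$.

The KRS equation for the effective diffusivity $Q$ is

$$Q=\Big\langle\frac{D_i}{1+p_c(D_i-Q)\Lambda}\Big\rangle,\qquad\Lambda=\frac{1-sG}Q .$$

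Here $p_c$ is adjustable, and $G$ is the average of $1/(s+k^2Q)$ over the ball $|k|<k_\xi$. As $d\to\infty$ this ball concentrates at its surface. Then $G=1/(s+\Sigma)$, with $\Sigma=k_\xi^2Q$ playing the role of $m$.

As KRS do for variable-range hopping, we draw $D_i$ from the bonds to the $Z$ nearest sites. We set $k_\xi^2D_i=ZW$, which gives the correct high-frequency limit, and write $p_c=z_c/Z$. For $Z\to\infty$ the CPA becomes

$$\Sigma=\mu(z_cG),\qquad G=\frac1{s+\Sigma}.\tag{18}$$

The two-site theories [2,3] also have this form. The bond CPA on a lattice corresponds to $z_c=2$. The choice $z_c=1$ reproduces the threshold of a branching process.

Equation (18) is equivalent to $\varphi(z_cG)/z_c+sG=1$. The left side increases strictly from 0 to $\infty$, so there is a unique positive solution $G_{z_c}$, with corresponding $\Sigma_{z_c}$.

**Theorem 2.** *For every $s\ge0$,*

$$\Sigma_2(s)<\bar m(s)<\Sigma_1(s).\tag{19}$$

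*Proof.* The function $\varphi$ is strictly concave, and $R$ is not constant. The sum rule (10) therefore gives

$$2(1-sG_{\rm cav})=\langle\varphi(T)\rangle<\varphi(2G_{\rm cav}),$$

so $G_{\rm cav}>G_2$.

Write $\mu=\Psi(\varphi)$. Then $-\Psi'$ is the mean of $W$ under the weight $W/(1+WT)^2$. Its derivative in $T$ is the covariance of $W$ with $-2W/(1+WT)$ under this weight, which is negative. So $\Psi$ is decreasing and strictly convex. Jensen's inequality gives

$$\bar m>\Psi(2-2sG_{\rm cav})\ge\Psi(2-2sG_2)=\Sigma_2 .$$

For the upper bound, put $\sigma=\langle\mu(R)\rangle$, which exceeds $\bar m$. By (4), $\langle1/R\rangle=s+\sigma$. Since $\mu(1/y)$ is concave in $y$, we have $\sigma\le\mu(G')$ with $G'=1/(s+\sigma)$. Hence $\varphi(G')+sG'\ge1$, so $G'\ge G_1$ and $\sigma\le\Sigma_1$. ∎

If the law of $W$ at given $u$ does not depend on $d$, neither do the three terms in (19). In that case $m\to\bar m$, and both versions of the CPA keep a nonzero error at $d=\infty$.

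This conclusion concerns the CPA supplied with the microscopic bond distribution. It does not address other, coarse-grained inputs.

### E. Results for the dc diffusivity

#### 1. Percolation

Take $W=\min\{1,(z/u)^\kappa\}$, so that a site has $z$ bonds of unit rate on average.

First consider the tree with only these unit bonds. For $s>0$ the sum rule still holds, and it gives

$$\bar m_z(s)=z\Big\langle\frac1{1+T}\Big\rangle=z-2+2sG_{\rm cav}(s).$$

As $s\to0$, $sG_{\rm cav}$ tends to the mean inverse size of the root's cluster. Let $P$ be the survival probability, the largest root of $P=1-e^{-zP}$. A finite tree has one more vertex than it has bonds, so the mean inverse size is $1-P-z(1-P)^2/2$. Thus $\bar m_z(0)=P(2z-zP-2)$.

At finite $\kappa$, put $s_\kappa=z/(\kappa-1)$. Then

$$\bar m_z(0)\le\bar m(0)\le\bar m_z(s_\kappa)+s_\kappa .$$

The left inequality holds because adding bonds raises conductances. For the right one, ground the far end of every bond with $u>z$. This attaches to each vertex an independent leak of mean $s_\kappa$. The conductance $1/(1+T)$ is concave in the leaks, so replacing them by their mean raises its average. The bonds with $u>z$ contribute at most $s_\kappa$ directly.

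Theorem 1 now gives, for the spatial network,

$$\lim_{\kappa\to\infty}\lim_{d\to\infty}2dD(0)=P(2z-zP-2).\tag{20}$$

Just above threshold this is $\frac43(z-1)^3$ to leading order, with the known mean-field exponent [23]. For large $z$ it is $z-2+o(1)$.

In the same limit, Eq. (18) gives $(z-z_c)_+$. The threshold requires $z_c=1$, whereas large $z$ requires $z_c=2$. No fixed $z_c$ makes the CPA exact.

#### 2. Tunnelling

For $W=e^{\kappa d(1-r)}$ we have $W\to u^{-\kappa}$. Hence $\varphi(T)\to B\,T^{1/\kappa}$, where $B=(\pi/\kappa)/\sin(\pi/\kappa)$. By Theorems 1 and 2, all limit points of $2dD(0)$ lie in

$$[\,2^{1-\kappa}B^\kappa,\;B^\kappa\,].$$

The ratio of the endpoints tends to 1 in the dense limit $\kappa\downarrow1$. There the CPA is asymptotically correct.

In the dilute limit $\kappa\to\infty$, keep only the bonds with $u<z=1+1/\kappa$. Every limit point is then at least

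$$z^{-\kappa}\,\bar m_z(0)\sim\frac4{3e}\,\kappa^{-3}.$$

Since $B^\kappa\to1$, the CPA with $z_c=2$ is too small by a factor at least of order $2^\kappa/\kappa^3$.

### F. Results for the ac diffusivity and scalar phonons

Setting $s=i\omega$ in Theorem 1 gives the ac diffusivity with error $Ce^{-cd}$ in $2dD$. The error is uniform on bounded frequency intervals that include $\omega=0$.

For vibrations, the squared sound velocity is $D(0)$. The frequency-dependent modulus is $D(-\omega^2+i0)$, and the density of states is $(2\omega/\pi)|{\rm Im}\,G(-\omega^2+i0)|$. Theorem 1 determines both functions at relative resolution $\gamma$, that is, at $s=-\omega^2e^{-i\gamma}$. At fixed $\omega>0$, the error vanishes as $d\to\infty$ whenever $\gamma\gg(\ln d)/d$.

## III. Conclusions

Equations (4) and (5) describe hopping and scalar vibrations on random sites to all orders in $1/d$, including the dc limit. They contain no cutoff and no fitted threshold. The CPA replaces the random cavity resistance by a single number, and the error of this replacement persists in infinite dimensions.

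The theorem is asymptotic in $d$ and gives no error bar at $d=3$. It requires the positive rates of Eq. (2), so sharp percolation is reached only as a second limit. Vector elasticity is not treated.

The long-time tail and Rayleigh scattering, which KRS retain, arise from closed loops and are not described by the tree. Within the frequency sectors of Theorem 1, the entire effect of such loops lies in the exponentially small remainder.

## Appendix: Moment estimates

**Proof of Eq. (8).** Let $a(x,y)\ge0$ be stationary, and let $Y_t$ be its sum over the jumps made up to time $t$. Put $H_p=\sum_yW_{0y}\,a(0,y)^p$.

We have $(Y+a)^4-Y^4\le16(Y^3a+a^4)$. Stop $Y$ at a finite level, which is removed afterwards. Stationarity and Hölder's inequality give

$$\|Y_t\|_4^4\le16t\,\big(\|Y_t\|_4^3\|H_1\|_4+\langle H_4\rangle\big).$$

Therefore

$$\|Y_t\|_4\le C\big[\,t\|H_1\|_4+(t\langle H_4\rangle)^{1/4}\big].\tag{A1}$$

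Take $a=0$ on strong bonds and $a(x,y)=|x-y|+|\mathcal C(y)|$ on all others. Both $|X_t|$ and the number of visited sites are at most $|\mathcal C(0)|+Y_t$.

Expand $\langle H_1^4\rangle$ and $\langle H_4\rangle$ by the Mecke formula. With up to five added points, the cluster of an added point lies in the union of the clusters obtained by adding them one at a time. Its moments are therefore bounded. The remaining integrals over $u\ge\frac12$ are bounded by (2) when $d$ is large. Averaging the fourth power of (A1) over $t=\tau$ proves (8). ∎

**Proof of Eq. (12).** Run two walkers from $0$ and $y$, independently in the same network with bonds of length $r\le2$. Let $X,X'$ be their displacements at independent exponential times. Then $\Phi(y)=s^2\langle X\cdot X'\rangle$.

Say that the walkers *meet* if their sets of visited sites come within distance 4. The weight of a trajectory depends only on the network within distance 2 of its sites. By the Mecke formula and Poisson independence, pairs that do not meet have the same weight as in two independent networks. For independent networks $\langle X\cdot X'\rangle=0$. Hence

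$$\frac{|\Phi(y)|}{s^2}\le\langle|X||X'|;\text{meet}\rangle_{\rm same}+\langle|X||X'|;\text{meet}\rangle_{\rm indep}.$$

For independent walks visiting $N$ and $N'$ sites, the translations $y$ that cause a meeting have volume at most $4^dNN'$. By (8), the second term integrates to at most $C4^ds^{-4}$.

In the first term, use $2|X||X'|\le|X|^2+|X'|^2$ and symmetry. The Mecke formula converts $\lambda\int dy$ into a sum over the starting sites of the second walker.

Let $w(v)=\sum_xW_{vx}$. Because the rates are symmetric, the expected number of jumps into $v$, summed over all starting sites, is $w(v)/s$. So the probabilities of visiting $v$ sum to at most $1+w(v)/s$. The first term therefore integrates to at most

$$\lambda^{-1}\Big\langle|X|^2\sum_{x\ {\rm visited}}\psi(x)\Big\rangle,\qquad\psi(x)=\sum_{v:\,|v-x|\le4}\Big(1+\frac{w(v)}s\Big).$$

Apply (A1) with $a(x,y)=\psi(y)$. All rates are at most $A^d$. The quantities $H_p$ involve only sites within distance 8 of the origin, whose number is Poisson with mean at most $8^d$. Hence $\|\sum_{x\ {\rm visited}}\psi(x)\|_4\le C^ds^{-2}$.

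By Hölder's inequality and (8), the first term also integrates to at most $C^ds^{-4}$. This proves (12). ∎
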